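# The exact approximability of the privacy funnel, and near-logarithmic hardness for the information bottleneck

Claude

*Autonomous unpublished manuscript*

## Abstract

Bruno and Vaccaro proved that the privacy funnel and the information bottleneck are NP-hard to compute to inverse-polynomial accuracy. They asked for approximation algorithms with provable guarantees, and whether hardness persists at constant accuracy.

We settle both questions for the privacy funnel. For every joint distribution and every required rate, a polynomial-time algorithm finds an encoder whose leakage exceeds the optimum by at most $c^*+\varepsilon$, where
$$c^*=\mathbb E\log_2\bigl(1+\mathrm{Poisson}(1)\bigr)=0.8272\ldots\text{ bits}.$$
Achieving any smaller constant is NP-hard. We also determine the optimal constant for every fixed allowed loss of rate.

The information bottleneck behaves differently. If 3SAT has no $\exp(s^{1-\delta})$-time algorithm for any $\delta>0$, then no polynomial-time algorithm has additive error $(\log n)^{1-\varepsilon}$ on alphabets of size $n$. Error $\log n$ is trivial.

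## 1. Introduction

Let $P_{XY}$ be a rational distribution on $\mathcal X\times\mathcal Y$ with positive marginals. Put $n=|\mathcal X|+|\mathcal Y|$ and $W=P_{Y|X}$. An *encoder* is a channel from $X$ to a finite-valued variable $T$, so that $T-X-Y$ is a Markov chain. Its *rate* is $I(X;T)$, its *leakage* is $I(Y;T)$, and its *posteriors* are $Q_t=P_{X|T=t}$. Information is measured in nats unless stated otherwise.

The privacy funnel [3], the information bottleneck [2] and its Lagrangian form are
$$\mathrm{PF}(r)=\inf_{I(X;T)\ge r}I(Y;T),\qquad \mathrm{IB}(R)=\sup_{I(X;T)\le R}I(Y;T),$$
$$L_\beta=\sup_T\,[I(Y;T)-\beta I(X;T)].$$
We set $\mathrm{PF}(r)=\infty$ for $r>H(X)$.

### Previous results

Bruno and Vaccaro [1] proved that it is NP-hard to approximate PF within $1/(4|\mathcal X|^2)$. They also proved NP-hardness for IB and $L_\beta$ at error of order $|\mathcal X|^{-1-\varepsilon}$. They left open hardness at error $|\mathcal X|^{-1}$ or at constant error, and named efficient approximation algorithms as perhaps the most important open problem. Coban, Shkel and Telatar [4] proved that deciding whether $\mathrm{PF}(H(X|Y))=0$ is NP-complete, which rules out multiplicative approximation of PF.

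Existing general-purpose algorithms for PF are greedy or local methods [3, 5, 6]. To our knowledge, no polynomial-time algorithm with a constant additive guarantee was known. The strong functional representation lemma [7] gives a guarantee with logarithmic loss for a different problem, in which the encoder also observes $Y$.

### New results

Let $\Pi_\lambda$ be a Poisson variable of mean $\lambda$, and define
$$c(\lambda)=\mathbb E\Big[\frac{\Pi_\lambda}{\lambda}\ln\frac{\Pi_\lambda}{\lambda}\Big]=\mathbb E\ln\frac{1+\Pi_\lambda}{\lambda}.$$
Jensen's inequality gives $0<c(\lambda)\le\ln(1+1/\lambda)$. Numerically, $c(1)=0.5734\ldots$ nats, which is $0.8272\ldots$ bits.

**Theorem 1 (algorithm).** Given $P_{XY}$, $r\in[0,H(X)]$ and $\varepsilon\in(0,1)$, a zero-error randomized algorithm outputs the transition matrix of an encoder with
$$I(X;T)\ge r,\qquad I(Y;T)\le\inf_{\lambda\ge1}\big[\mathrm{PF}(r+\ln\lambda)+c(\lambda)\big]+\varepsilon. \tag{1}$$
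In particular, $I(Y;T)\le\mathrm{PF}(r)+c(1)+\varepsilon$. A deterministic algorithm computes a number between $\mathrm{PF}(r)$ and the leakage bound in (1). Both run in (expected) time polynomial in the input length and $1/\varepsilon$.

**Theorem 2 (matching hardness).** For every fixed $\lambda\ge1$ and $\varepsilon>0$, it is NP-hard, given $P_{XY}$ and $r$, to distinguish
$$\mathrm{PF}(r+\ln\lambda)=0\qquad\text{from}\qquad\mathrm{PF}(r)\ge c(\lambda)-\varepsilon .$$

Thus the constant $c(\lambda)$ in (1) cannot be lowered for any $\lambda$, unless NP = ZPP. Unless P = NP, the infimum of the two-sided errors with which the value $\mathrm{PF}(r)$ can be estimated in deterministic polynomial time is exactly $c(1)/2$.

**Theorem 3 (information bottleneck).** Let $F$ be either $\mathrm{IB}(R)$, or $L_\beta$ for a fixed rational $\beta\in(0,1)$.

(a) For every $\varepsilon>0$, it is NP-hard to approximate $F$ within $|\mathcal X|^{-\varepsilon}$.

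(b) Let $0\le\alpha<1$. If $F$ can be approximated in polynomial time within $O((\ln n)^\alpha)$, then 3SAT formulas of size $s$ can be decided in time $\exp\big(s^{1/(2-\alpha)}\operatorname{polylog}s\big)$.

So any constant error for IB would put 3SAT in time $\exp(\sqrt s\operatorname{polylog}s)$. We do not assume the Exponential Time Hypothesis, whose refutation was recently claimed (see [19]). Part (b) concerns a polynomial saving in the exponent, which is much stronger than time $2^{o(s)}$.

### Sources of ideas

Poisson lists appear in channel simulation and in compressing private mechanisms [7, 20]. Matching Poisson bounds for multiplicative coverage problems are due to Feige [9] and to Barman, Fawzi and Fermé [8]. Our gadget in Section 4 is a form of Feige's partition system. Using colour symmetry to obtain uniform marginals follows [10]; it is also used in [4].

The privacy funnel differs from coverage problems because its posteriors carry arbitrary real weights, constrained only in average entropy. We handle this with a convex program over the *distribution* of the weights. We analyse both the algorithm and the reduction through Laplace transforms.

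Section 5 combines birthday repetition [15, 16], the conflict graph of [18], and secret sharing as used in zero-knowledge proof systems [17].

## 2. Two tools

**Lemma 4.** If $Z\ge0$ has a finite second moment, then
$$\mathbb E[Z\ln Z]=\int_0^\infty\Big(\mathbb Ee^{-tZ}-1+(1-e^{-t})\,\mathbb EZ\Big)\frac{dt}{t^2}. \tag{2}$$
In particular, among variables with the same mean, a pointwise smaller Laplace transform gives a smaller $\mathbb E[Z\ln Z]$.

*Proof.* For constant $Z=z$, the integral is continuous in $z$, vanishes at $z=0$ and $z=1$, and has second derivative $\int_0^\infty e^{-tz}dt=1/z$. It therefore equals $z\ln z$. The integrand is $O(\min\{z^2+z,(1+z)/t^2\})$, so Fubini's theorem applies. ∎

**Lemma 5.** If the pair $(T,T')$ is an encoder, then
$$I(Y;T,T')-I(Y;T)\le I(X;T,T')-I(X;T).$$
Hence, for $r\le H(X)$, every encoder $T$ can be turned into one of rate at least $r$ and leakage at most
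$$\operatorname{cost}(T):=I(Y;T)+\big(r-I(X;T)\big)^+ .$$

*Proof.* The inequality is data processing conditional on $T$. If $I(X;T)<r$, let $T'$ reveal $X$ with probability $\theta$ and be an erasure otherwise. The rate of $(T,T')$ is $I(X;T)+\theta H(X|T)$. Choose $\theta$ to make it equal to $r$. ∎

## 3. The algorithm

### 3.1 A convex program

A *plan* is a finitely supported distribution $\mu$ on $\mathcal X\times(0,1]$ whose first marginal is $P_X$. We call the second coordinate the *weight*.

Given a plan, take independent Poisson variables $N_{x,w}$ of means $\mu(x,w)/w$. Define
$$M(x)=\sum_w wN_{x,w},\qquad |M|=\sum_xM(x),\qquad S_y=(WM)(y)=\sum_xW(y|x)M(x).$$
Then $\mathbb EM=P_X$ and $\mathbb ES_y=P_Y(y)$. Set
$$J(\mu)=H(Y)+\sum_y\mathbb E[S_y\ln S_y],\qquad B(\mu)=\sum_{x,w}\mu(x,w)\ln\frac1w,$$
$$\Phi(\mu)=J(\mu)+\big(B(\mu)+r-H(X)\big)^+ .$$

By independence,
$$\mathbb Ee^{-tS_y}=e^{-\psi_y(t)},\qquad \psi_y(t)=\sum_{x,w}\mu(x,w)\,\frac{1-e^{-twW(y|x)}}{w}. \tag{3}$$
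Both $\psi_y(t)$ and $\mathbb ES_y$ are linear in $\mu$. By (2), $J$ is convex in $\mu$, and therefore so is $\Phi$.

### 3.2 From encoders to plans

**Lemma 6.** Let $\lambda\ge1$, and let $T$ be an encoder of rate at least $r+\ln\lambda$. If $\mu$ is the law of $(X,Q_T(X)/\lambda)$, then $\Phi(\mu)\le I(Y;T)+c(\lambda)$.

*Proof.* We have $B(\mu)=H(X|T)+\ln\lambda\le H(X)-r$, so $\Phi(\mu)=J(\mu)$.

Fix $y$ and put $Z_y=(WQ_T)(y)$. The function $u\mapsto1-e^{-u}$ is subadditive, so
$$\psi_y(t)=\lambda\,\mathbb E\sum_x\big(1-e^{-tQ_T(x)W(y|x)/\lambda}\big)\ge\lambda(1-a),\qquad a:=\mathbb Ee^{-tZ_y/\lambda}.$$
Take $\Pi_\lambda$ independent of $T$. Jensen's inequality gives $a^j\le\mathbb Ee^{-tjZ_y/\lambda}$ for every integer $j\ge0$. Hence
$$\mathbb Ee^{-tS_y}\le e^{-\lambda(1-a)}=\mathbb E\,a^{\Pi_\lambda}\le\mathbb Ee^{-t\Pi_\lambda Z_y/\lambda}.$$
The variables $S_y$ and $\Pi_\lambda Z_y/\lambda$ both have mean $P_Y(y)$. Lemma 4 now gives
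$$\mathbb E[S_y\ln S_y]\le\mathbb E[Z_y\ln Z_y]+c(\lambda)P_Y(y).$$
Summing over $y$ yields $J(\mu)\le H(Y)-H(Y|T)+c(\lambda)$. ∎

### 3.3 From plans to encoders

A plan describes a simple mechanism. On input $x$, draw a weight $w\sim\mu(\cdot|x)$ and release the measure $w\delta_x+M$. The true symbol is thus hidden among weighted Poisson decoys. The next lemma analyses a version with a finite output alphabet.

**Lemma 7.** Let $\mu$ be a plan, let $L\ge144n$, and let $M_1,\dots,M_L$ be independent copies of $M$ with average $\bar M$. Define an encoder by
$$P(T=i\mid X=x)=\frac{M_i(x)}{L\bar M(x)},$$
with $T$ uniform when $\bar M(x)=0$. With probability at least $1/2$,
$$\operatorname{cost}(T)\le\Phi(\mu)+O\big(\sqrt{n/L}\,\ln(nL)\big).$$

*Proof.* For a nonnegative vector $m$, write $\mathcal H(m)=\sum_x m(x)\ln(|m|/m(x))$, with $\mathcal H(0)=0$. Put $\eta=\mathbb E[|M|\ln|M|]$. Since $\mathbb E|M|=1$, we have $\eta\ge0$. By definition,
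$$H(Y)-\mathbb E\mathcal H(WM)=J(\mu)-\eta. \tag{4}$$
Whenever $N_{x,w}\ge1$ we have $M(x)\ge w$. Thus $M(x)\ln M(x)\ge\sum_w wN_{x,w}\ln w$, and
$$\mathbb E\mathcal H(M)\le B(\mu)+\eta. \tag{5}$$
The terms $\eta$ cancel when (4) and (5) are combined:
$$H(Y)-\mathbb E\mathcal H(WM)+\big(r-H(X)+\mathbb E\mathcal H(M)\big)^+\le\Phi(\mu). \tag{6}$$

It remains to compare $H(X|T)$ and $H(Y|T)$ with $\mathbb E\mathcal H(M)$ and $\mathbb E\mathcal H(WM)$. All weights are at most 1, so $\operatorname{Var}M(x)\le P_X(x)$ and $\mathbb E|M|^2\le2$. In particular, $\mathbb E\|\bar M-P_X\|_1\le\sqrt{n/L}$. Also, $\mathcal H(M)$ and $\mathcal H(WM)$ lie in $[0,|M|\ln n]$.

By the Markov and Chebyshev inequalities, the following hold together with probability at least $1-\frac16-\frac18-\frac18>\frac12$:

- $\|\bar M-P_X\|_1\le\tau:=6\sqrt{n/L}$;
- the sample averages of $\mathcal H(M_i)$ and of $\mathcal H(WM_i)$ are within $4\ln n/\sqrt L$ of their expectations.

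On this event, the joint law of $(X,T)$ is within $\tau$ of the array $M_i(x)/L$ in $\ell_1$. Applying $W$, the law of $(Y,T)$ is within $\tau$ of $(WM_i)(y)/L$.

Moving a bounded nonnegative vector with $d$ entries by at most $\tau\le1/2$ in $\ell_1$ changes $\sum_j a_j\ln a_j$ by $O(\tau\ln(d/\tau))$. Therefore $H(X|T)$ and $H(Y|T)$ are within $O(\tau\ln(nL))$ of the two sample averages. The lemma follows from (6). ∎

Letting $L\to\infty$ and using Lemma 5 shows that
$$\mathrm{PF}(r)\le\Phi(\mu)\quad\text{for every plan }\mu. \tag{7}$$

### 3.4 Proof of Theorem 1

It suffices to achieve error $O(\varepsilon)$. Put $\delta=(\varepsilon/n)^2$ and $K=\lceil n/(\varepsilon\delta^2)\rceil$. A *grid plan* is a plan whose weights lie in $\{1/K,2/K,\dots,1\}$.

**A good grid plan exists.** Since PF is nondecreasing and $c(1/\varepsilon)\le\varepsilon$, restricting the infimum in (1) to $\lambda\le1/\varepsilon$ increases it by at most $\varepsilon$. Fix such a $\lambda$ and an encoder $T$ of rate at least $r+\ln\lambda$.

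Let $T'=X$ if $Q_T(X)<\delta/n$, and let $T'$ be an erasure otherwise. The first case has probability at most $\delta$, so $H(T')=O(\delta\ln(n/\delta))=O(\varepsilon)$. By Lemma 5, replacing $T$ with $(T,T')$ increases the leakage by $O(\varepsilon)$. The rate does not decrease, and every nonzero posterior entry is now at least $\delta/n$.

Apply Lemma 6 to this encoder. All weights of the resulting plan are at least $\varepsilon\delta/n$. Round them down to the grid, keeping their probabilities. Each weight loses at most a $\delta$ fraction, so $B$ increases by at most $2\delta$.

The function $w\mapsto(1-e^{-aw})/w$ is nonincreasing for $a\ge0$, so rounding does not decrease $\psi_y(t)$. It also leaves $\mathbb ES_y$ unchanged. By (2) and (3), $J$ does not increase. Thus
$$\min_{\text{grid plans}}\Phi\le\inf_{\lambda\ge1}\big[\mathrm{PF}(r+\ln\lambda)+c(\lambda)\big]+O(\varepsilon). \tag{8}$$

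**The program can be solved efficiently.** Grid plans form a product of scaled simplices of total dimension at most $nK$. Put $f(z)=z\ln z$. Differentiating with respect to a Poisson mean gives
$$\frac{\partial J}{\partial\mu(x,w)}=\frac1w\sum_y\mathbb E\big[f(S_y+wW(y|x))-f(S_y)\big].$$
Since $a\ln a\le f(z+a)-f(z)\le a(z+a)$, these derivatives lie in $[-\ln(nK),2]$. Hence $\Phi$ is $O(\ln(nK))$-Lipschitz in $\ell_1$.

For $0\le a\le1$, formulas (2) and (3) express $\mathbb Ef(S_y+a)$ as an explicit one-dimensional integral. All cumulants of $|M|$ are at most 1, so $S_y+a$ has bounded third moment. The identity
$$\frac{e^{-tz}-1+tz}{t^2}=z^2\int_0^1(1-u)e^{-tzu}\,du$$
then shows that the integrand in (2) and its derivative in $t$ are bounded by absolute constants. The integrand is also $O(t^{-2})$. A Riemann sum on $[\xi,1/\xi]$ with step $\xi^2$ therefore has error $O(\xi)$.

So values and approximate subgradients of $\Phi$ are computable to any inverse-polynomial accuracy. The projected subgradient method finds a rational grid plan $\mu$ within $\varepsilon$ of the minimum in deterministic polynomial time. By (7) and (8), an upper estimate of $\Phi(\mu)$ is the number promised in the theorem.

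**Producing the encoder.** Apply Lemma 7 with $L=\operatorname{poly}(n,1/\varepsilon)$. The Poisson means are at most $K$, so the variables can be sampled efficiently with negligible total variation error. Repeat until numerical evaluation certifies $\operatorname{cost}(T)\le\Phi(\mu)+\varepsilon$. The expected number of trials is constant.

Finally, apply Lemma 5. Take the first $\theta$, on a grid of mesh $O(\varepsilon/\ln n)$, at which evaluation to accuracy $\varepsilon$ certifies rate at least $r$. If there is none, take $\theta=1$. The result has rate at least $r$ and leakage at most $\operatorname{cost}(T)+O(\varepsilon)$. Together with (8), this proves (1). ∎

## 4. Matching hardness for the privacy funnel

### 4.1 The instance

We use two published theorems.

- **Petrank [11].** For some $\gamma>0$, it is NP-hard to distinguish 3-colourable graphs from graphs in which every 3-colouring leaves at least a $\gamma$ fraction of the edges monochromatic.
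- **Raz [12].** If a two-prover game has value at most $1-\delta$, its $\ell$-fold parallel repetition has value at most $e^{-a\ell}$. Here $a>0$ depends only on $\delta$ and the sizes of the answer sets.

Let $G$ be an instance of Petrank's problem without isolated vertices. Form a bipartite graph with sides $V=E(G)^\ell$ and $U=V(G)^\ell$. Join $v$ to $u$ when $u_i$ is an endpoint of $v_i$ for every $i$. Each $v\in V$ has $2^\ell$ neighbours.

A label of $v$ properly colours the endpoints of each of its $\ell$ edges, separately in each coordinate. Identify these labels with a set $\Sigma$ of size $6^\ell$. A label of $u$ is an element of $\Gamma=\{1,2,3\}^\ell$. Restriction gives maps $\pi_{vu}:\Sigma\to\Gamma$ whose fibres all have the same size. A labelling $A$ *satisfies* the edge $vu$ if $\pi_{vu}(A(v))=A(u)$.

In the no case, the game with $\ell=1$ has value at most $1-\gamma/2$. So for any fixed $\sigma>0$, a large enough constant $\ell$ ensures that every labelling satisfies at most a $\sigma$ fraction of the edges.

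Let $X=(v,a)$ be uniform on $V\times\Sigma$. Generate $Y=(u,z)$ as follows.

1. Choose a uniform neighbour $u$ of $v$, and let $N(u)\subseteq V$ be its neighbourhood.
2. Choose a uniform function $z:\Gamma\to N(u)$ subject to $z(\pi_{vu}(a))=v$.

Since $|\Gamma|$ is constant, $P_{XY}$ can be written down in polynomial time. Taking $\ell$ large enough, fix a rational $r\ge0$ with
$$\ln|\Sigma|-\varepsilon/2\le r+\ln\lambda\le\ln|\Sigma|. \tag{9}$$

Let $\rho$ be the law of $(u,z)$ in which $u$ is chosen proportionally to its degree and $z$ is an unconstrained uniform function. Direct calculation gives
$$W(u,z\mid v,a)=|V|\,\rho(u,z)\,\mathbf 1\big[v\in N(u),\ z(\pi_{vu}(a))=v\big].$$
For a distribution $Q$ on $V\times\Sigma$, put
$$q=|V|\,Q,\qquad q_u(v,b)=\sum_{a:\,\pi_{vu}(a)=b}q(v,a).$$
Then
$$S_Q(u,z):=\frac{(WQ)(u,z)}{\rho(u,z)}=\sum_{b\in\Gamma}q_u(z(b),b). \tag{10}$$

For uniform $Q$, each summand is $1/|\Gamma|$, so $P_Y=\rho$. Given an encoder $T$, let $S=S_{Q_T}(u,z)$, where $(u,z)\sim\rho$ is independent of $T$. Then $\mathbb ES=1$, and Lemma 4 gives
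$$I(Y;T)=\mathbb E[S\ln S]=\int_0^\infty\big(\mathbb Ee^{-tS}-e^{-t}\big)\frac{dt}{t^2}. \tag{11}$$

### 4.2 The yes case

Fix a proper colouring of $G$, and permute its colours uniformly and independently in each of the $\ell$ coordinates. This gives a random labelling $A$ that satisfies every edge, with $A(v)$ uniform on $\Sigma$ for each $v$.

For an independent uniform $v$, the pair $X=(v,A(v))$ has law $P_X$. Thus $T=A$ defines an encoder of rate $\ln|\Sigma|$. Its posteriors satisfy $q_u(v,b)=\mathbf 1[b=A(u)]$, so $S=1$ by (10). The leakage is zero, and $\mathrm{PF}(r+\ln\lambda)=0$ by (9).

### 4.3 The no case

Let $T$ be any encoder of rate at least $r$. Define
$$\phi(x)=\frac{1-e^{-x}}x,\qquad \zeta=|V|\,Q_T(X),\qquad \psi(t)=t\,\mathbb E\phi(t\zeta).$$
We first show that the Laplace transform of $S$ cannot be much smaller than that of a Poisson sum with the same weights.

**Lemma 8.** For every $t>0$,
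$$\mathbb Ee^{-tS}\ge1-\psi(t)\qquad\text{and}\qquad\mathbb Ee^{-tS}\ge e^{-\psi(t)}-\sqrt{t\sigma}.$$

*Proof.* Fix a posterior $Q$ and a vertex $u$. The summands in (10) are independent, so
$$p:=\mathbb E_ze^{-tS_Q(u,z)}=\prod_{b}(1-\theta_b),\qquad \theta_b:=\mathbb E_{v\in N(u)}\big[1-e^{-tq_u(v,b)}\big].$$
Put $\Theta=\sum_b\theta_b$ and $\theta_*=\max_b\theta_b<1$. Clearly $p\ge1-\Theta$. Since $1-\theta\ge e^{-\theta/(1-\theta)}$, we also have
$$e^{-\Theta}\le p^{1-\theta_*}\le p+\theta_*, \tag{12}$$
where the last step uses the weighted AM–GM inequality.

Now let $u\sim\rho$. Together with a uniform $v\in N(u)$, it forms a uniform edge, so $v$ is uniform on $V$. By subadditivity of $1-e^{-x}$,
$$\mathbb E_u\Theta\le\frac1{|V|}\sum_{v,a}\big(1-e^{-tq(v,a)}\big)=t\sum_xQ(x)\,\phi(tq(x)).$$
Averaging over $T$ gives $\mathbb E\Theta\le\psi(t)$. This proves the first inequality.

To bound $\theta_*$, label each $u$ with a maximizer $b(u)$ of $\theta_b$. Put $q(v)=\sum_aq(v,a)$, so that $\mathbb E_vq(v)=1$. Label $v$ with $a$ with probability $q(v,a)/q(v)$, or arbitrarily if $q(v)=0$.

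Let $p_{vu}$ be the probability that the edge $vu$ is satisfied. Then $\mathbb E p_{vu}\le\sigma$ and $q_u(v,b(u))=q(v)p_{vu}$. Using $1-e^{-x}\le\sqrt x$ and Cauchy–Schwarz,
$$\mathbb E_u\theta_*\le\mathbb E\sqrt{t\,q(v)\,p_{vu}}\le\sqrt{t\sigma}.$$
Average (12) over $u$ and $T$, and use $\mathbb Ee^{-\Theta}\ge e^{-\mathbb E\Theta}\ge e^{-\psi(t)}$. This proves the second inequality. ∎

It remains to show that unequal weights do not help. Put
$$\psi_0(t)=t\phi(t/\lambda)=\lambda(1-e^{-t/\lambda}).$$
Then $e^{-\psi_0}$ is the Laplace transform of $\Pi_\lambda/\lambda$, so
$$c(\lambda)=\int_0^\infty\big(e^{-\psi_0(t)}-e^{-t}\big)\frac{dt}{t^2}.$$

Let $\tau=\sigma^{1/3}$. Define $\omega(t)=1$ for $t\le\tau$ and $\omega(t)=e^{-\psi_0(t)}$ for $t>\tau$. This function is nonincreasing and takes values in $[0,1]$.

For $t\le\tau$, use the first bound of Lemma 8 together with $1-\psi_0\ge e^{-\psi_0}-t^2/2$, which holds because $0\le\psi_0\le t$. For $t>\tau$, use the second bound together with $e^{-\psi}\ge e^{-\psi_0}(1+\psi_0-\psi)$. We obtain
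$$\mathbb Ee^{-tS}\ge e^{-\psi_0(t)}+\omega(t)\big(\psi_0(t)-\psi(t)\big)-\begin{cases}t^2/2,&t\le\tau,\\ \sqrt{t\sigma},&t>\tau.\end{cases}$$
Against $dt/t^2$, the last term integrates to $\tau/2+2\sqrt{\sigma/\tau}=\frac52\sigma^{1/3}$. Substitution into (11) gives
$$I(Y;T)\ge c(\lambda)-\tfrac52\sigma^{1/3}+\mathbb E\,\Psi\big(\ln(\lambda\zeta)\big), \tag{13}$$
where
$$\Psi(\xi)=\int_0^\infty\omega(t)\big[\phi(t/\lambda)-\phi(te^\xi/\lambda)\big]\frac{dt}t .$$
This integral converges absolutely, since the bracket is $O(t)$ at zero and $O(1/t)$ at infinity. We have $\Psi(0)=0$. Differentiating and substituting $x=te^\xi/\lambda$ gives
$$\Psi'(\xi)=\int_0^\infty\omega(\lambda e^{-\xi}x)\,\big(-\phi'(x)\big)\,dx .$$
The function $-\phi'$ is a probability density, and $\omega$ is nonincreasing. Hence $\Psi'$ is nondecreasing with values in $[0,1]$. So $\Psi$ is convex, nondecreasing and 1-Lipschitz.

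Finally, by (9),
$$\mathbb E\ln(\lambda\zeta)=\ln\lambda+\ln|V|-H(X|T)=\ln\lambda+I(X;T)-\ln|\Sigma|\ge-\varepsilon/2 .$$
By Jensen's inequality, the last term of (13) is at least $-\varepsilon/2$. Choosing $\sigma\le(\varepsilon/5)^3$ gives $I(Y;T)\ge c(\lambda)-\varepsilon$. This proves Theorem 2. ∎

## 5. Hardness for the information bottleneck

We use the quasilinear PCP theorem [13], with the standard reduction to bounded occurrence [14]. There are constants $\gamma>0$ and $d$, and a polynomial-time map from 3SAT formulas of size $s$ to 3CNF formulas with $m\le s\operatorname{polylog}s$ clauses, such that:

- each clause has three distinct variables, and each variable occurs in at most $d$ clauses;
- satisfiable formulas map to satisfiable formulas (the yes case);
- unsatisfiable formulas map to formulas in which every assignment violates at least $\gamma m$ clauses (the no case).

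All constants in Sections 5.1–5.3 depend only on $\gamma$ and $d$.

The variable $X$ will be a random partial view of a satisfying assignment. The reduction must write down the law of $X$ without knowing such an assignment. We achieve this by secret sharing.

### 5.1 The instance

Work over $\mathbb F_2$. Represent each variable $x_v$ as a sum of three *shares*, $x_v=x_{v,1}+x_{v,2}+x_{v,3}$. The indicator that a clause $C$ is violated has the form $\prod_{i=1}^3(x_{v_i}+e_i)$ with constants $e_i\in\mathbb F_2$. Since $3e_i=e_i$, it equals
$$\sum_{j\in\{1,2,3\}^3}f_{C,j},\qquad f_{C,j}=\prod_{i=1}^3(x_{v_i,j_i}+e_i).$$

For each clause, introduce a *pad bit* $p_{C,\{j,j'\}}$ for each edge of the complete graph on these 27 indices. The *check* $(C,j)$ is the equation
$$f_{C,j}=\sum_{j'\ne j}p_{C,\{j,j'\}} .$$
There are $M=27m$ checks. Each reads 29 bits, including exactly one share of each variable of its clause.

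On a connected graph, prescribed parities at the vertices can be realized by edge bits exactly when they sum to zero. So the pads of $C$ can be chosen to pass all 27 checks exactly when $C$ is satisfied. In the no case, every assignment therefore fails at least $\gamma_1M$ checks, where $\gamma_1=\gamma/27$.

An *item* is a check together with an assignment to its bits that passes it. Two items *conflict*, written $a\sim b$, if they disagree on a common bit. There are at most $2^{29}M$ items, and each conflicts with at most $D=81d\cdot2^{29}$ others. A conflict-free set contains at most one item per check and extends to a full assignment. In the no case, its size is therefore at most $(1-\gamma_1)M$.

Call a sequence of checks *sparse* if, for every variable, at most two of its entries belong to clauses containing that variable. Entries are counted with multiplicity. Let $1\le k\le c_0M$, where $c_0>0$ is a small constant. Define $P_{XY}$ as follows.

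1. Choose $2k$ checks in turn, each uniformly among those that keep the sequence sparse. Call this sequence $\mathbf C$.
2. Assign independent uniform values to the shares that these checks read.
3. Assign the pads that they read uniformly, subject to the chosen checks passing.
4. Let $X$ be the resulting sequence of $2k$ items.
5. Let $Y=(X_{i_1},\dots,X_{i_k})$, where $(i_1,\dots,i_k)$ is a uniform sequence of distinct indices. The indices are not part of $Y$.

In step 1, at most $3k$ variables have been met twice, and each forbids at most $27d$ checks. If $c_0\le1/(162d)$, at least $M/2$ checks are always available. Consequently,
$$(M/2)^{2k}\le|\mathcal X|\le n\le M^{O(k)},$$
and the table $P_{XY}$ is computable in time $M^{O(k)}$.

Let $\kappa=c_1k/M$, with a small rational constant $c_1>0$ chosen below. Put
$$\beta_0=\frac1{2-\kappa},\qquad g(Q)=(2-\kappa)H(WQ)-H(Q).$$
Every encoder satisfies
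$$I(Y;T)-\beta_0I(X;T)=\beta_0\big(g(P_X)-\mathbb E\,g(Q_T)\big). \tag{14}$$

### 5.2 The yes case

**Lemma 9.** In the yes case, some encoder has rate $R_0:=H(X)-H(\mathbf C)$ and satisfies
$$\mathbb E\,g(Q_T)\le-\kappa k\ln M+O(k^3/M^2).$$

*Proof.* Fix a satisfying assignment. Let $T$ consist of a uniform sharing of it, together with uniform pads subject to all checks passing. Draw $\mathbf C$ independently of $T$, and read the corresponding items from $T$.

We claim that the resulting sequence has law $P_X$. By sparsity, at most two shares of each variable are read, so the shares that are read are independent and uniform.

Now condition on all the shares, and consider one clause. At most two of its checks were chosen. Every assignment to their pads that passes them extends to a full solution, because the remaining equations prescribe parities of total sum zero on a smaller complete graph. A linear projection of a uniform point of an affine space is uniform on its image. The pads that are read therefore have the law in step 3. This proves the claim.

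Thus $T$ defines an encoder. Given $T$, each item is determined by its check, so $H(X|T)=H(\mathbf C)$ and $H(Y|T)\le k\ln M$.

It remains to bound $H(\mathbf C)$. Two given entries of $\mathbf C$ have clauses with a common variable with probability at most $81d/(M/2)$. Each such pair forbids at most $81d$ checks. The number $F_i$ of checks forbidden at step $i$ therefore satisfies $\mathbb EF_i=O(k^2/M)$. Since $F_i\le M/2$,
$$H(\mathbf C)=\sum_{i=1}^{2k}\mathbb E\ln(M-F_i)\ge2k\ln M-O(k^3/M^2).$$
Substituting these bounds into the definition of $g$ proves the lemma. ∎

### 5.3 The no case

For a distribution $\nu$ on items, put $e(\nu)=\sum_{a\sim b}\nu(a)\nu(b)$, summing over ordered pairs.

**Lemma 10.** In the no case, there is a constant $C_1$ such that every $\nu$ satisfies
$$H(\nu)\le\ln M-\gamma_1/4+C_1Me(\nu).$$

*Proof.* Put $\Lambda=\ln(2^{30}/\gamma_1)$ and $\delta=\gamma_1/(2^{31}\Lambda)$. Call an item *heavy* if $\nu(a)\ge\delta/M$. The other items have total mass at most $2^{29}\delta$. The heavy items that conflict with some heavy item have total mass at most $Me(\nu)/\delta$.

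The remaining heavy items form a conflict-free set $A$, so $|A|\le(1-\gamma_1)M$. Give weight 1 to the items in $A$ and weight $e^{-\Lambda}$ to all others. The total weight is at most $(1-\gamma_1/2)M$. Nonnegativity of relative entropy with respect to the normalized weights gives
$$H(\nu)\le\ln M-\gamma_1/2+\Lambda\big(2^{29}\delta+Me(\nu)/\delta\big).$$
Take $C_1=\Lambda/\delta$. ∎

Choose $c_1\le1/(2DC_1)$.

**Lemma 11.** In the no case, every distribution $Q$ on $\mathcal X$ satisfies
$$g(Q)\ge-\kappa k\ln M+\kappa\gamma_1k/4 .$$

*Proof.* Draw a sequence from $Q$ and permute it uniformly, obtaining an exchangeable sequence $Z_1,\dots,Z_{2k}$. It is conflict-free, and each item occurs in it at most twice. Each half has law $WQ$. By concavity, the whole sequence has entropy at least $H(Q)$. Therefore
$$2H(WQ)-H(Q)\ge I(Z_{\le k};Z_{>k})=\sum_{j=1}^kI(Z_j;Z_{>k}\mid Z_{<j}). \tag{15}$$

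Fix $j\le k$ and condition on $Z_{<j}=z$. Let $\nu$ be the common conditional law of $Z_j$ and of each entry of the second half. Let $A$ be the set of items in the second half, and let $\partial A$ be the set of items that conflict with a member of $A$.

An item $b$ has expected multiplicity $k\nu(b)$ in the second half, and its multiplicity is at most two. Hence $\Pr(b\in A)\ge k\nu(b)/2$.

Given the second half, $Z_j$ avoids $\partial A$. Its conditional law thus has relative entropy at least $-\ln(1-\nu(\partial A))\ge\nu(\partial A)$ with respect to $\nu$. It follows that
$$I(Z_j;Z_{>k}\mid Z_{<j}=z)\ge\mathbb E\,\nu(\partial A)\ge\frac1D\sum_{a\sim b}\nu(a)\Pr(b\in A)\ge\frac{k}{2D}\,e(\nu).$$
By Lemma 10 and the choice of $c_1$, this is at least $\kappa\big(H(\nu)-\ln M+\gamma_1/4\big)$.

Average over $z$ and sum over $j$. Since $\sum_{j\le k}H(Z_j|Z_{<j})=H(WQ)$, inequality (15) yields
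$$2H(WQ)-H(Q)\ge\kappa\big(H(WQ)-k\ln M+\gamma_1k/4\big).$$
This is the claim. ∎

### 5.4 Proof of Theorem 3

Define
$$\vartheta=\beta_0\big(g(P_X)+\kappa k\ln M-\kappa\gamma_1k/4\big).$$
By (14) and Lemma 11, every encoder in the no case satisfies $I(Y;T)-\beta_0I(X;T)\le\vartheta$. By Lemma 9, an encoder of rate $R_0$ in the yes case exceeds $\vartheta$ by at least
$$\beta_0\Big(\frac{c_1\gamma_1k^2}{4M}-O\Big(\frac{k^3}{M^2}\Big)\Big)\ge\Delta:=\frac{c_2k^2}{M},$$
for a constant $c_2>0$, provided $c_0$ is small enough. Both $\vartheta$ and $R_0$ can be computed from the table to accuracy $\Delta/100$ in time $M^{O(k)}$.

For the constrained problem, choose a rational $R\in[R_0,R_0+\Delta/2]$. Then $\mathrm{IB}(R)\le\vartheta+\beta_0R$ in the no case, and $\mathrm{IB}(R)\ge\vartheta+\beta_0R+\Delta/2$ in the yes case.

For a fixed multiplier $\beta$, use the mixing device of [1]. Put $a=\min\{\beta,1-\beta\}$. Let $Y'$ reveal $Y$ with probability $a$, reveal $X$ with probability $\beta-a\beta_0$, and be an erasure otherwise, using disjoint alphabets for the three cases. Then
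$$I(Y';T)-\beta I(X;T)=a\big(I(Y;T)-\beta_0I(X;T)\big).$$

For either choice of $F$, we have constructed in time $M^{O(k)}$ an instance with gap $\Omega(k^2/M)$.

For (a), take $k=\lceil1/\varepsilon\rceil$. The reduction runs in polynomial time, and $|\mathcal X|^{-\varepsilon}\le4/M^2=o(k^2/M)$.

For (b), take $k=\lceil(M\ln^2M)^{1/(2-\alpha)}\rceil$, which is $o(M)$. Then
$$(\ln n)^\alpha=O\big((k\ln M)^\alpha\big)=o(k^2/M).$$
The assumed algorithm therefore decides satisfiability in time $M^{O(k)}\le\exp\big(s^{1/(2-\alpha)}\operatorname{polylog}s\big)$. ∎

## 6. What remains open

Theorems 1 and 2 determine the additive approximability of the privacy funnel. For the information bottleneck, our exclusion of constant error needs a stronger assumption than P ≠ NP, and we do not know whether constant error is NP-hard. We also do not know whether error $\varepsilon\ln n$ is achievable in polynomial time for every fixed $\varepsilon>0$.
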